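\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sets}{\mathcal{S}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}
\title{The Limits of Turing Kernelization for Finding\\ Cycles, Subgraphs and Minors in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jansen proved that finding a path or cycle of length at least~$k$ in a planar graph has a polynomial Turing kernel. He asked whether this extends to planar subgraph isomorphism, to cycles of length exactly~$k$, and to planar minor testing. We answer all three questions negatively, under the standard conjecture that WK[1]-hard problems have no polynomial Turing kernels. \textsc{Exact $k$-Cycle} is WK[1]-hard on planar graphs of maximum degree three. Minor testing is WK[1]-hard even when the host is a tree and the pattern is a subdivided star. We also show that \textsc{Directed $k$-Path} is WK[1]-hard on planar digraphs.

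On the positive side, in hosts that exclude a fixed topological minor, we give a polynomial Turing kernel for all patterns that consist of a graph of bounded treedepth and a bounded number of pendant paths. Together the results yield a dichotomy for planar subgraph isomorphism, for patterns with boundedly many leaves from any class closed under topological minors. The only obstructions are long cycles and long paths with a branch vertex at both ends.
\end{abstract}

\section{Introduction}
\paragraph{Motivation}
Most problems that ask for a connected pattern on $k$ vertices cannot be compressed to a single instance of size $k^{O(1)}$ unless NP $\subseteq$ coNP/poly. The reason is that a disjoint union of many inputs contains the pattern if and only if one of the inputs does~\cite{BDFH}. This argument says nothing against an algorithm that solves many small instances, one after another.

\begin{definition}
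A \emph{polynomial Turing kernel} for a parameterized problem is an algorithm that decides instances $(x,k)$ in polynomial time, using queries of size $k^{O(1)}$ to an oracle for a fixed language in NP.
\end{definition}

For NP-complete problems one may equivalently take the problem itself as the oracle~\cite{Jansen,JPW}. The accepted evidence against such kernels is hardness for the class WK[1] of Hermelin et al.~\cite{HKSWW}. A polynomial Turing kernel for one WK[1]-hard problem would give one for every problem in the class, including \textsc{Set Cover} parameterized by the size of the universe. They conjecture that this is impossible.

Jansen~\cite{Jansen} showed that \textsc{$k$-Path} and \textsc{$k$-Cycle}, which ask for length \emph{at least}~$k$, have polynomial Turing kernels on planar graphs. Jansen, Pilipczuk and Wrochna~\cite{JPW} extended the result for paths to all classes excluding a topological minor. Since planarity makes so many problems kernelizable, one may hope that these are instances of a general theorem. In the conclusion of~\cite{Jansen} it is asked whether planar \textsc{Subgraph Isomorphism} and planar \textsc{Minor Testing} have polynomial Turing kernels, parameterized by the size of the pattern. \textsc{Exact $k$-Cycle}, which asks for a cycle of length \emph{exactly}~$k$, is singled out there as the simplest open case.

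\paragraph{Our results}
We prove that all three problems are WK[1]-hard. For \textsc{Exact $k$-Cycle} this holds on planar graphs of maximum degree three (Theorem~\ref{thm:exact}). For \textsc{Minor Testing} it holds when both graphs are trees (Theorem~\ref{thm:minor}). The planar kernel for \textsc{$k$-Path} does not survive the introduction of directions either (Theorem~\ref{thm:directed}).

The difficulty in the reductions for cycles and paths is that a solution of size $n^{O(1)}$ must choose among up to $2^n$ sets and carry $n$ bits about its choice through the plane. We let $n$ strands of the solution descend a binary tree side by side, each carrying one bit. At every branching the two outgoing bundles are drawn first in one order and then in the other. Strands cannot cross, so they must all turn the same way.

We then show which patterns remain tractable. In hosts excluding a fixed topological minor there is a polynomial Turing kernel for patterns that consist of a graph of bounded treedepth and a bounded number of pendant paths (Theorem~\ref{thm:kernel}). The patterns may be disconnected and may have large degrees. Paths are a special case.

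The two sides match for patterns with a bounded number of leaves (Theorem~\ref{thm:dichotomy}). Let $\F$ be any class closed under topological minors. Finding such patterns from $\F$ in planar graphs is WK[1]-hard if $\F$ contains all cycles, or all paths with two leaves attached at each end. In every other case it has a polynomial Turing kernel. Thus a long path in the pattern is harmless when it has a free end, and hard when both of its ends are tied down.

\paragraph{Related work}
Jansen and Marx~\cite{JM} studied Turing kernels for subgraph problems on unrestricted hosts. There, even some pattern classes of bounded treedepth are WK[1]-hard, so Theorem~\ref{thm:kernel} needs its assumption on the host. W{\l}odarczyk and Zehavi~\cite{WZ} proved that \textsc{Planar Disjoint Paths} is WK[1]-hard when parameterized by the number of terminals. That parameter does not bound the size of a solution. Minor testing in trees has long been known to be NP-complete~\cite{MT}.

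Ajaykrishnan, Lokshtanov, Saurabh and Xue~\cite{ALSX} reduce \textsc{Multicolored Clique} with $q$ colors and $n$ vertices to \textsc{Directed $k$-Path} with $k=O(q^2\log n)$. This already gives WK[1]-hardness on general digraphs. They use intersections to force repeated choices to agree, and our contribution for this problem is to achieve that in the plane.

We borrow several other ideas. Binary trees serve as selectors in~\cite{Jansen,ALSX}. Our ladder gadget is related to the exclusive-or gadgets of Hamiltonicity reductions~\cite{GJT}. Marking one witness for each behavior at a small separator is the reduction rule of~\cite{Jansen,JPW}.

\paragraph{Organization}
Section~\ref{sec:prelim} contains preliminaries. Sections~\ref{sec:cycles} and~\ref{sec:minors} give the lower bounds for cycles and paths, and for minors. Section~\ref{sec:kernel} presents the Turing kernel and the dichotomy.

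\section{Preliminaries}\label{sec:prelim}
\subsection{Parameterized complexity and kernels}
We write $[n]=\{1,\dots,n\}$. A \emph{polynomial-parameter transformation} is a polynomial-time many-one reduction whose output parameter is polynomial in its input parameter. WK[1]-hardness is defined through such transformations.

In \textsc{Set Cover} we are given a family $\Sets$ of subsets of $[n]$ and a positive integer $t$. The question is whether $t$ members of $\Sets$, not necessarily distinct, cover $[n]$. This problem is WK[1]-complete for the parameter~$n$~\cite{HKSWW}. We assume throughout that $t\le n$, that $n\geq 4$ is even, and that $|\Sets|=2^h$ with $1\le h\le n$. To achieve this, add elements that belong to all sets, remove duplicate sets, and then repeat some sets.

An \emph{oracle algorithm} is a polynomial-time algorithm that makes queries of size $k^{O(1)}$ to an NP-complete language. By the usual search-to-decision reduction, it can obtain a witness for any true NP statement of that size.

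\subsection{Graphs}
An \emph{embedding} of a pattern $H$ into a host $G$ is an injection $V(H)\to V(G)$ that maps edges to edges. \textsc{Subgraph Isomorphism} asks whether one exists, and \textsc{Minor Testing} asks whether $H$ is a minor of $G$. Both are parameterized by $|V(H)|$.

The length of a path is its number of edges. For a vertex set $C$, we write $N(C)$ for the vertices outside $C$ with a neighbor in $C$. A \emph{leaf} is a vertex of degree one, and a graph is \emph{subcubic} if its maximum degree is at most three. \emph{Attaching a pendant path} means adding a new path and joining one of its ends to an existing vertex. A \emph{spider} consists of a center with pendant paths attached, called its \emph{legs}. The \emph{double claw} of length $\ell\geq 1$ is a path of length $\ell$ with two new leaves attached at each end.

The empty graph has \emph{treedepth} zero. A graph has treedepth at most $d\geq1$ if every component has a vertex whose deletion leaves treedepth at most $d-1$. Such a graph has no path on $2^d$ vertices. Conversely, a graph in which every path has at most $d$ vertices has treedepth at most $d$~\cite{NO}. The \emph{adhesion set} of an edge of a tree decomposition is the intersection of its two bags. The \emph{adhesion} of the decomposition is the largest size of such a set.

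\subsection{Graphs excluding a topological minor}
Our algorithm uses two known theorems. In both, $\G$ is the class of graphs that exclude a fixed graph as a topological minor.

\begin{theorem}[\cite{JPW}]\label{thm:jpw}
\textsc{$k$-Path} has a polynomial Turing kernel on $\G$. Moreover, there is a constant $c$ such that every graph in $\G$ without a path on $\ell\geq2$ vertices has a tree decomposition with bags of size at most $\ell^c$ and adhesion at most $c$.
\end{theorem}

Since $\G$ is closed under deleting edges, the kernel can also be used to construct a path. The next theorem holds for all classes of bounded expansion, and $\G$ is such a class~\cite{NO}.

\begin{theorem}[Closure lemma~\cite{Drange}]\label{thm:closure}
For every $r$ there is a constant $c$ with the following property. Given $G\in\G$ and $X\subseteq V(G)$, one can compute in polynomial time a set $\cl(X)\supseteq X$ of size at most $c|X|$ such that every vertex outside $\cl(X)$ reaches at most $c$ vertices of $\cl(X)$ by paths of length at most $r$ whose interiors avoid $\cl(X)$.
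\end{theorem}

\section{Lower bounds for finding cycles and paths}\label{sec:cycles}
We first encode \textsc{Set Cover} as a routing problem in a drawing with crossings. We then replace the crossings by planar gadgets.

\subsection{Properties of wiring diagrams}
\begin{definition}
A \emph{wiring diagram} of depth $D$ has \emph{layers} $0,\dots,D$, each a left-to-right sequence of \emph{wires}. It also has \emph{rows} $1,\dots,D$, each a left-to-right sequence of \emph{gates}. Listing the inputs of the gates of row $j$ from left to right gives layer $j-1$, and listing their outputs gives layer $j$. There are two kinds of gates.
\begin{itemize}
\item A \emph{crossing} has two inputs and two outputs. It connects the left input to the right output, and the right input to the left output.
\item A \emph{junction} has at most two inputs and at most two outputs. It connects every input to every output.
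\end{itemize}
A \emph{route} consists of one wire from each layer, such that consecutive wires are connected by a gate. A \emph{routing} consists of one route from each wire of layer $0$, such that no two routes pass through the same gate.
\end{definition}

In particular, at most one route of a routing uses any given crossing. The gates of a row are ordered consistently on both sides, which gives the following.

\begin{observation}\label{obs:order}
The routes of a routing have the same left-to-right order in all layers.
\end{observation}

\begin{lemma}\label{lem:diagram}
From an instance $(\Sets,n,t)$ of \textsc{Set Cover} one can construct in polynomial time a wiring diagram of depth $D=O(n^4)$, with $n$ wires in its first layer and $n$ in its last, that has a routing if and only if the instance is a yes-instance.
\end{lemma}
\begin{proof}
We can \emph{rearrange} $p$ consecutive wires into any prescribed order using at most $p^2$ rows. In each row, one crossing exchanges two adjacent wires that are in the wrong order. All other wires pass through junctions with one input and one output. Two wires meet in a crossing exactly if the rearrangement reverses their order. Hence routes on distinct wires can pass without sharing a gate exactly if their order is preserved.

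A \emph{cable} is a block of $2n$ consecutive wires, named
\[(1,0),(1,1),(2,0),(2,1),\dots,(n,0),(n,1)\]
from left to right. We say that $n$ routes \emph{travel in} a cable if the $i$th route uses $(i,0)$ or $(i,1)$ for every $i$.

A \emph{fork} turns one cable into two. First, junctions split every wire into two copies with the same name, an $A$-copy and a $B$-copy. Next, the $4n$ wires are rearranged so that the $B$-copies form a cable to the left of the cable of $A$-copies. Finally, they are rearranged again, so that the $A$-cable is to the left of the $B$-cable.

\begin{claim}
Routes that travel in a cable can pass through a fork without sharing a gate if and only if they all choose $A$-copies or all choose $B$-copies.
\end{claim}
If they all make the same choice, both rearrangements preserve their order. Otherwise, consider one route on an $A$-copy and one on a $B$-copy. The second rearrangement reverses their order, so they share a crossing. This proves the claim.

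A \emph{join} turns two adjacent cables into one. It rearranges them into the order of a single cable, with wires of the same name next to each other, and then merges each such pair by a junction. Routes that travel in one of the two cables pass through a join without sharing a gate, and keep the names of their wires.

A \emph{stage} starts and ends with a single cable. It has three parts.
\begin{enumerate}
\item In $h$ rounds, a fork is applied simultaneously to all current cables. This gives $2^h$ cables, which we label by the members of $\Sets$.
\item One row acts on the cable of each set $S$ as follows. For $i\in S$, the wires $(i,0)$ and $(i,1)$ pass through a common junction with two inputs and two outputs. For $i\notin S$, they pass through separate junctions with one input and one output.
\item In $h$ rounds of joins, the cables are merged back into one.
\end{enumerate}
By the claim, routes that enter a stage in its cable all pass through the cable of a single set $S$, and any $S$ can be chosen. The $i$th route can change between $(i,0)$ and $(i,1)$ in this stage exactly if $i\in S$.

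The diagram consists of an initial row, $t$ stages, and a final row. The initial row connects the $i$th wire of layer $0$ to $(i,0)$. It produces $(i,1)$ from a junction without inputs. The final row connects $(i,1)$ to the $i$th wire of the last layer. It ends $(i,0)$ in a junction without outputs. A routing therefore exists if and only if one set can be chosen per stage so that every $i$ belongs to a chosen set.

The depth is $O(thn^2)=O(n^4)$, and each layer has $O(n|\Sets|)$ wires.
\end{proof}

We turn the diagram into a graph $\Gamma$. Every gate is replaced by a \emph{gadget} on six vertices, whose edges are \emph{special} or \emph{plain}.
\begin{itemize}
\item A junction becomes a path $p_1\dots p_6$ with three special edges and two plain edges. Inputs attach to $p_1$ and outputs attach to $p_6$.
\item A crossing becomes a ladder with plain paths $u_1u_2u_3$ and $v_1v_2v_3$, and special rungs $u_1v_1$, $u_2v_2$, $u_3v_3$. The left and right inputs attach to $u_1$ and $v_1$. The left and right outputs attach to $u_3$ and $v_3$.
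\end{itemize}
Every wire becomes a \emph{wire edge}. The wires of the first layer start at new terminals $a_1,\dots,a_n$, and those of the last layer end at new terminals $b_1,\dots,b_n$. The graph $\Gamma$ is subcubic. Drawing it row by row shows that it is planar, with $a_1,\dots,a_n,b_n,\dots,b_1$ on the outer face in this order.

A \emph{passage} is a path within one gadget, possibly a single vertex, that joins the attachment points of two distinct wires. It is \emph{full} if it contains all three special edges of the gadget.

\begin{observation}\label{obs:passage}
A full passage covers all six vertices, has two plain edges, and joins an input to an output that the gate connects it to. Every such pair of an input and an output is joined by a full passage.
\end{observation}

For junctions this is immediate. In a ladder, the only paths through all three rungs are $u_1v_1v_2u_2u_3v_3$ and its mirror image. By Observations~\ref{obs:order} and~\ref{obs:passage}, routings correspond to systems of $n$ disjoint paths that join $a_i$ to $b_i$ for all $i$ and in which every passage is full.

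\subsection{Exact $k$-Cycle in planar graphs}
\begin{theorem}\label{thm:exact}
\textsc{Exact $k$-Cycle} is WK[1]-hard on subcubic planar graphs. So is \textsc{Subgraph Isomorphism} with a double claw as the pattern.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:diagram} and build $\Gamma$. Add the $n$ \emph{connector} edges
\[b_1b_2,\ b_3b_4,\ \dots,\ b_{n-1}b_n\qquad\text{and}\qquad a_2a_3,\ a_4a_5,\ \dots,\ a_{n-2}a_{n-1},\ a_na_1.\]
The resulting graph $\Gamma'$ is still subcubic and planar, and every terminal has degree two.

\begin{claim}\label{cl:count}
The diagram has a routing if and only if $\Gamma'$ has a cycle with exactly $n$ connectors, $n(D+1)$ wire edges, $3nD$ special edges, and $2nD$ plain edges.
\end{claim}
The paths of a routing, together with the connectors, form such a cycle. Conversely, a cycle with these counts contains all $2n$ terminals. Of the $2n(D+1)$ ends of its wire edges, $2n$ lie at terminals and $2nD$ lie at gadgets. The cycle therefore makes exactly $nD$ passages. Each passage has at most three special edges, so all of them are full. By Observation~\ref{obs:passage}, the part of the cycle that leaves $a_i$ along a wire descends row by row and follows a route. No two of these routes share a gate, since a full passage covers its gadget. This proves the claim.

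We enforce the four counts through the total length. Let $M=n+n(D+1)+5nD$ be their sum, and let $B=M+2$. Obtain $G$ from $\Gamma'$ by replacing each plain, special, wire and connector edge by a path of length $B^3$, $B^3+1$, $B^3+B$ and $B^3+B^2$, respectively. Set
\[k=M\cdot B^3+n\cdot B^2+n(D+1)\cdot B+3nD.\]
Consider a set of edges of $\Gamma'$ whose paths have total length $k$. Since $k<(M+1)B^3$, the set has at most $M<B$ edges. Adding up their lengths in base $B$ thus causes no carries. The digits of $k$ then show that the set has exactly the counts in Claim~\ref{cl:count}. Conversely, these counts give total length $k$. Hence $G$ has a cycle of length exactly $k$ if and only if the diagram has a routing. The graph $G$ is subcubic and planar, it has polynomial size, and $k=n^{O(1)}$.

For double claws, replace the connector $a_na_1$ by two connectors $a_1x$ and $a_ny$, where $x$ and $y$ are new vertices. Subdivide as before, and then attach two leaves to each of $x$ and $y$. The pattern is the double claw of length $k+B^3+B^2$. A routing gives a path of this length from $x$ to $y$, and hence an embedding.

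In any embedding, the long path of the pattern joins two vertices of degree three. It therefore consists of whole subdivided edges. There are at most $M+1<B$ of these, so the digit argument applies again. It shows that the path contains all $n+1$ connectors, so it runs from $x$ to $y$, and that it has the other three counts of Claim~\ref{cl:count}. Replacing its two end connectors by $a_na_1$ gives a cycle as in that claim.
\end{proof}

\begin{corollary}
On any graph class closed under topological minors, \textsc{Exact $k$-Cycle} is either solvable in polynomial time or WK[1]-hard.
\end{corollary}
\begin{proof}
If the class contains all subcubic planar graphs, apply Theorem~\ref{thm:exact}. Otherwise it excludes a subcubic planar graph as a topological minor, and hence as a minor. It then has bounded treewidth~\cite{RS}, and standard dynamic programming computes all cycle lengths in polynomial time.
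\end{proof}

\subsection{Directed $k$-Path in planar graphs}
When only a lower bound on the length is prescribed, we must prevent a path from touring an entire selection tree. Directions achieve this.

\begin{theorem}\label{thm:directed}
\textsc{Directed $k$-Path} is WK[1]-hard on planar digraphs, even if every vertex has at most three neighbors.
\end{theorem}
\begin{proof}
Start from $\Gamma$. Replace every ladder rung by two opposite arcs, and direct all other edges downward. For $i\in[n-1]$, add a \emph{return arc} from $b_i$ to $a_{i+1}$. Given the order of the terminals on the outer face, these arcs can be drawn in a nested fashion, so the digraph is planar. Ask for a directed path on $n(6D+2)$ vertices.

The paths of a routing, together with the return arcs, form such a path. Conversely, deleting the at most $n-1$ return arcs from a directed path leaves at most $n$ segments. Each segment meets at most one gadget in each row, at most one $a_i$, and at most one $b_i$. It therefore has at most $6D+2$ vertices.

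A path on $n(6D+2)$ vertices must have $n$ segments that all attain this bound. Each of them runs from some $a_i$ to the last layer and covers every gadget that it enters. A directed path that covers a ladder uses all three rungs, since it cannot move upward. Thus all passages are full, and the segments form a routing.
\end{proof}

\section{Lower bounds for finding minors}\label{sec:minors}
For minors, a different selection mechanism works even in trees. Some legs of the pattern are so long that they can only be placed high in a binary tree. Each of them then blocks everything below it.

\begin{theorem}\label{thm:minor}
\textsc{Minor Testing} is WK[1]-hard when the host is a tree and the pattern is a spider.
\end{theorem}
\begin{proof}
Let $(\Sets,n,t)$ be an instance of \textsc{Set Cover}, and put $\lambda=2n+h+4$. In this proof the \emph{size} of a path or leg is its number of vertices, not counting the vertex it is attached to.

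\paragraph{The host}
The tree $G$ has a root $\rho$ with two pendant paths of size $\lambda$. The root has $t$ further children, each the root of a complete binary tree of depth $h$. In each binary tree, the $2^h$ nodes at depth $h$ are labeled by the members of $\Sets$ and are called \emph{set nodes}. A set node $S$ receives $n+1$ pendant paths. One has size $2n+2$. For each $i\in[n]$ there is one more, of size $2i+1$ if $i\in S$ and of size $2i$ otherwise.

The \emph{height} of a vertex is the largest number of vertices on a downward path that starts there. A node at depth $j$ in its binary tree has height $2n+3+h-j<\lambda$.

\paragraph{The pattern}
The spider $H$ has the following legs.
\begin{itemize}
\item Two \emph{anchors} of size $\lambda$.
\item For each $j\in[h]$, exactly $t$ \emph{$j$-blockers} of size $2n+3+h-j$.
\item The \emph{items}: $t$ legs of size $2n+2$ and, for each $i\in[n]$, one leg of size $2i+1$ and $t-1$ legs of size $2i$.
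\end{itemize}
The construction takes polynomial time, and $|V(H)|=O(n^3)$.

\begin{claim}
$H$ is a minor of $G$ if and only if the legs can be assigned to distinct vertices other than $\rho$, none an ancestor of another, such that the size of each leg is at most the height of its vertex.
\end{claim}
Given an assignment, contract all proper ancestors of the assigned vertices to form the center. Use downward paths for the legs.

Conversely, let $Z$ be the branch set of the center in a minor model. Each component of $G-Z$ is joined to $Z$ by exactly one edge, so different legs lie in different components. A component that holds a leg of size $\ell$ contains a path on $\ell$ vertices starting at that edge. Suppose that $\rho\notin Z$. If $Z$ lies on one of the two long pendant paths, then $G-Z$ has at most two components, which is too few. Otherwise only the component containing $\rho$ can hold an anchor, and there are two anchors. Hence $\rho\in Z$, and the top vertices of the components give an assignment. This proves the claim.

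Suppose that $S_1,\dots,S_t$ cover $[n]$. Assign the anchors to the tops of the long paths. In the $s$th binary tree, follow the path to the set node $S_s$. For every $j$, assign a $j$-blocker to the sibling of the node at depth $j$ on this path. For each $i$, the chosen set nodes have $t$ pendant paths of size $2i$ or $2i+1$, at least one of which has size $2i+1$. They also have $t$ paths of size $2n+2$. The items can be assigned to the tops of these paths.

For the converse, consider any assignment. The anchors occupy the two long paths. A $j$-blocker must be assigned to a node at depth at most $j$ in a binary tree, so its subtree contains at least $2^{h-j}$ set nodes. The subtrees of the blockers are disjoint. Together they contain at least
\[t\sum_{j=1}^h2^{h-j}=t(2^h-1)\]
of the $t2^h$ set nodes. Call the remaining set nodes \emph{open}. There are at most $t$ of them.

If an item is assigned to a node of a binary tree, move it down to the pendant path of size $2n+2$ of some set node in its subtree. That set node is open, and no other leg is assigned in the subtree. Now all items lie on distinct pendant paths of open set nodes.

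Fix $i\in[n]$. There are $t(n+1-i)+1$ items of size at least $2i+1$. A set node has $n+1-i$ pendant paths of size at least $2i+1$ if its set does not contain $i$. Therefore some open set node contains $i$. The open set nodes form a cover by at most $t$ sets.
\end{proof}

\section{Turing kernelization for finding subgraphs}\label{sec:kernel}
Throughout Sections~\ref{sec:core} and~\ref{sec:legs}, $\G$ is the class of graphs excluding a fixed topological minor. We compute a vertex set of polynomial size in two steps. The first step accommodates the part of the pattern that has bounded treedepth. The second accommodates the pendant paths.

\subsection{Patterns of bounded treedepth}\label{sec:core}
Our marking procedure works in rounds. In each round, every unmarked piece of an embedding loses a vertex. That alone would allow $k$ rounds, and the marked set would grow far too large. The following lemma shows that a constant number of rounds suffices when the pieces have few neighbors.

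\begin{lemma}\label{lem:chain}
Let $C_0\supsetneq C_1\supsetneq\dots\supsetneq C_q$ be nonempty connected vertex sets in a graph, with $|N(C_i)|\le c$ for all $i$. If $C_0$ contains no path on $\ell$ vertices, then $q<(c+1)^\ell$.
\end{lemma}
\begin{proof}
Start with a tree $T$ consisting of one vertex of $C_q$, its root. For $i=q-1,\dots,0$, choose a vertex $v_i\in C_i\setminus C_{i+1}$ with a neighbor in $C_{i+1}$. At this point $T$ lies within $C_{i+1}$. Attach $v_i$ to $T$ by a path whose other vertices lie in $C_{i+1}$. The final tree has more than $q$ vertices. All proper ancestors of $v_i$ lie in $C_{i+1}$, and the subtree of every non-root vertex contains some $v_i$.

Let $x\in V(T)$, and let $j$ be largest with $x\in C_j$. Consider the subtree of a child of $x$, and a vertex $v_i$ in it. Since $x\in C_{i+1}$, we have $i<j$, and so $v_i\notin C_j$. The tree path from $x$ to $v_i$ therefore contains a vertex of $N(C_j)$, which lies in that subtree. Hence $x$ has at most $c$ children. As $T$ has fewer than $\ell$ levels, it has at most $(c+1)^\ell$ vertices.
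\end{proof}

\begin{lemma}\label{lem:core}
For every $d$ there is an oracle algorithm with the following specification. Its input consists of $G\in\G$, an integer $k$, a graph $H$ on at most $k$ vertices, a set $R\subseteq V(H)$ such that $H-R$ has treedepth at most $d$, and an injection $\varphi\colon R\to V(G)$. It outputs a set $X\supseteq\varphi(R)$ of size $k^{O(1)}$.

For every $W\subseteq V(G)$ with $|W|+|V(H)|\le k$, if $\varphi$ extends to an embedding of $H$ that avoids $W$, then it extends to an embedding into $G[X]$ that avoids $W$.
\end{lemma}
\begin{proof}
We use induction on $d$. For $d=0$, take $X=\varphi(R)$. Note that an algorithm for the lemma also lets us find an embedding extending $\varphi$, if there is one, by querying the oracle about $G[X]$.

Let $d\geq1$. Let $\cl$ and $c$ be given by Theorem~\ref{thm:closure} for $r=2^d$, and put $q=(c+1)^{2^d}$.

\paragraph{Marking}
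Set $X_0=\cl(\varphi(R))$. Given $X_i$, a \emph{type} is a pair $(C,\psi)$. Here $C\subseteq V(H)\setminus R$ is a nonempty connected set with $|N(C)|\le c$, and $\psi\colon N(C)\to X_i$ is an injection. Since $C$ is a component of $H-N(C)$, the number of types is polynomial in $k+|X_i|$.

A \emph{copy} of the type is an embedding of $H[C]$ into $G-X_i$ that, together with $\psi$, also maps the edges between $C$ and $N(C)$ to edges. For each type, greedily store vertex-disjoint copies until $k$ have been stored or no further one exists. Let $X_{i+1}$ be the closure of the union of $X_i$ and all stored copies. The output is $X=X_q$. Since $q$ is constant, this set has size $k^{O(1)}$.

Copies are found by induction. Choose $v\in C$ such that $H[C]-v$ has treedepth at most $d-1$, and try all images of $v$. Use $N(C)\cup\{v\}$ as the set of prescribed vertices, ignoring edges within $N(C)$. Delete from the host all copies of this type that are already stored, and all vertices of $X_i\setminus\psi(N(C))$. The recursion has depth $d$, so the total time is polynomial.

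\paragraph{Correctness}
Let $f_0$ be an embedding that extends $\varphi$ and avoids $W$. We construct further such embeddings $f_1,\dots,f_q$. Call the components of $H-f_i^{-1}(X_i)$ the \emph{$i$-pieces}. They are disjoint from $R$.

An $i$-piece $C$ has no path on $2^d$ vertices. From any vertex of $f_i(C)$, every vertex of $f_i(N(C))\subseteq X_i$ can thus be reached by a path of length at most $2^d$ with interior outside $X_i$. By Theorem~\ref{thm:closure} we have $|N(C)|\le c$. Hence $C$ and the restriction of $f_i$ to $N(C)$ form a type, and $f_i$ restricted to $C$ is a copy of it.

To obtain $f_{i+1}$, treat the $i$-pieces one at a time. Suppose that $k$ copies were stored for the type of $C$. The set $W$ and the current image of $H-C$ together have fewer than $k$ vertices. One stored copy avoids them all, and we move $C$ onto it. If fewer than $k$ copies were stored, leave $C$ where it is. The stored family is then maximal, so the image of $C$ meets it. In both cases $f_{i+1}(C)$ meets $X_{i+1}$.

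Vertices mapped into $X_i$ are not moved. Every $(i+1)$-piece is therefore a proper subset of an $i$-piece. A $q$-piece would give a chain $C_0\supsetneq\dots\supsetneq C_q$, contradicting Lemma~\ref{lem:chain}. So $f_q$ maps all of $H$ into $X_q$.
\end{proof}

\subsection{Pendant paths}\label{sec:legs}
A pendant path has a free end. Once it reaches a vertex with a private escape route to a long path, the rest of it can be forgotten. We find a small separator all of whose relevant vertices have such routes. The region in front of this separator has no very long paths, and can be reduced by marking.

\begin{lemma}\label{lem:legs}
There is an oracle algorithm that, given $G\in\G$, an integer $k$, and a set $X\subseteq V(G)$ of size $k^{O(1)}$, computes a set $X^*\supseteq X$ of size $k^{O(1)}$ with the following property.

Let $P_1,\dots,P_s$ be vertex-disjoint paths that start in $X$ and have at most $k$ vertices in total. Then $G[X^*]$ contains vertex-disjoint paths with the same starting vertices and the same lengths, which use no vertex of $X$ outside $P_1\cup\dots\cup P_s$.
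\end{lemma}
\begin{proof}
Put $K=2k(k+1)$. Using Theorem~\ref{thm:jpw}, greedily compute a maximal family $\mathcal{Q}$ of disjoint paths on $K$ vertices in $G-X$. Cut each of them into $k+1$ consecutive \emph{blocks} of $2k$ vertices. For some $j\in[k+1]$, the paths $P_i$ avoid the $j$th blocks of all members of $\mathcal{Q}$. We run the procedure below for every $j$, and output the union of the resulting sets. In the analysis, fix a suitable $j$.

\paragraph{Decompose}
Contract the $j$th block of every member of $\mathcal{Q}$ to a single vertex, called a \emph{sink}. By Menger's theorem, compute disjoint paths from $X$ to the sinks, and a set $Z$ with exactly one vertex on each of them that separates $X$ from the sinks. Each path meets $X$ only in its first vertex and the sinks only in its last, and $|Z|\le|X|$. Let $A$ be the set of vertices reachable from $X\setminus Z$ without entering $Z$. Let $Z_0$ be the set of vertices of $Z$ that are not sinks, and put $G'=G[A\cup Z_0]$. The vertices of $X\cup Z_0$ all lie in $G'$, and we call them \emph{terminals}.

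For $z\in Z_0$, follow its Menger path from $z$ to the block of its sink. Continue inside the block in the longer direction. The first $k$ vertices form the \emph{exit path} of $z$. Exit paths are pairwise disjoint, and each meets $G'$ only in its first vertex.

The \emph{prefix} of $P_i$ is its initial part up to its first vertex in $Z_0$, or all of $P_i$ if there is no such vertex. The prefixes lie in $G'$. It suffices to shrink $G'$ while preserving the start, the length and the sequence of terminals of each prefix, and its last vertex if that is a terminal. A prefix that ends in $Z_0$ can then be extended along an exit path to the required length.

Every member of $\mathcal{Q}$ is connected and contains a sink, and no sink lies in $A$. A member that meets $G'$ therefore contains an element of $Z$, so at most $|X|$ members meet $G'$. By maximality of $\mathcal{Q}$, deleting these members and $X$ from $G'$ leaves no path on $K$ vertices. Thus all paths in $G'$ have $k^{O(1)}$ vertices. By Theorem~\ref{thm:jpw}, $G'$ has a tree decomposition with bags of size at most $\omega=k^{O(1)}$ and adhesion at most a constant $c\geq1$. The algorithm needs only these bounds, and not the decomposition itself.

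\paragraph{Query and reduce}
Let $D$ be a set of non-terminals whose neighborhood $N$ in $G'$ has size at most $3c$. Cut the prefixes at all vertices outside $D$, and consider the pieces that meet $D$. They start at distinct vertices of $N$, have their interiors in $D$, and end in $N$ or in $D$. Their \emph{profile} records the start of each piece, its length, and its end if that lies in $N$. The number of possible profiles is bounded by some $\pi=k^{O(1)}$.

Put $\beta=k\pi$ and $\gamma=\omega+(\omega+1)^c\beta$. Call $D$ \emph{reducible} if $\beta<|D|\le\gamma$. For a reducible set, query the oracle about each profile of total length at most $k$. Ask for paths in $G'[D\cup N]$ that have this profile, are pairwise disjoint within $D$, and otherwise use only their prescribed ends in $N$. Mark one solution for each profile that has one. At most $\beta$ vertices of $D$ are marked. Delete the others.

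Replacing the pieces of the prefixes by the marked solution with the same profile preserves everything we need. A reducible set can be found in polynomial time, if one exists. Try all sets $N$ of size at most $3c$, and solve a subset-sum problem on the sizes of the terminal-free components of $G'-N$. We apply the reduction exhaustively.

\begin{claim}
If $G'$ has no reducible set, then it has $k^{O(1)}$ vertices.
\end{claim}
The tree decomposition survives vertex deletions. Root its tree $T$. For each terminal, select a node whose bag contains it. Close the selection under lowest common ancestors, and let $Y$ be the union of the selected bags. Then $|Y|\le4|X|\omega$. Each component $T'$ of $T$ minus the selected nodes has at most two neighboring nodes. Let $N_{T'}\subseteq Y$ be the union of the corresponding adhesion sets, so that $|N_{T'}|\le2c$.

For a node $u$ of $T'$, let $D_u$ be the set of vertices outside $Y$ that occur only in the subtree of $T'$ rooted at $u$. All neighbors of $D_u$ lie in $N_{T'}$ or in the adhesion set above $u$. We prove bottom-up that $|D_u|\le\beta$. Group the children of $u$ in $T'$ by their adhesion sets with $u$. Within one group, the sets $D_{u'}$ have total size at most $\beta$. Otherwise some union of them would have size in $(\beta,2\beta]$ and would be reducible. There are at most $(\omega+1)^c$ groups, so $|D_u|\le\gamma$. As $D_u$ is not reducible, $|D_u|\le\beta$.

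By the same argument, components $T'$ with equal sets $N_{T'}$ contribute at most $\beta$ vertices outside $Y$ in total. Hence $|V(G')|\le|Y|+(|Y|+1)^{2c}\beta$, which proves the claim.

The output for this value of $j$ consists of the reduced graph $G'$ and all exit paths.
\end{proof}

\begin{theorem}\label{thm:kernel}
Fix an integer $d$ and a class $\G$ of hosts excluding a topological minor. \textsc{Subgraph Isomorphism} has a polynomial Turing kernel on $\G$ for the patterns that can be obtained from a graph of treedepth at most $d$ by attaching at most $d$ pendant paths.
\end{theorem}
\begin{proof}
Let $k=|V(H)|$. By trying $k^{O(d)}$ possibilities, write $H$ as a graph $H_0$ of treedepth at most $d$ with at most $d$ pendant paths attached. Let $R$ consist of the first vertex of each pendant path, and let $H_1=H[V(H_0)\cup R]$. For each of the polynomially many injections $\varphi\colon R\to V(G)$, apply Lemma~\ref{lem:core} to $H_1$ to obtain $X$. Then apply Lemma~\ref{lem:legs} to obtain $X^*$, and query whether $H$ embeds into $G[X^*]$. Answer yes if some query succeeds.

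Suppose that $f$ embeds $H$ into $G$, and let $\varphi$ be its restriction to $R$. Put $W=f(V(H)\setminus V(H_1))$. By Lemma~\ref{lem:core}, we can move $H_1$ into $X$ while fixing $R$ and avoiding $W$. The pendant paths stay in place, and they start in $\varphi(R)\subseteq X$. Lemma~\ref{lem:legs} moves them into $X^*$ without using any new vertex of $X$. They therefore remain disjoint from the image of $H_0$, and $H$ embeds into $G[X^*]$.
\end{proof}

\subsection{The dichotomy}
\begin{theorem}\label{thm:dichotomy}
Let $\G$ be a class that contains all subcubic planar graphs and excludes some topological minor. Let $\F$ be closed under topological minors, and let $d\geq4$. Consider \textsc{Subgraph Isomorphism} for hosts in $\G$ and patterns in $\F$ with at most $d$ leaves.
\begin{enumerate}
\item If $\F$ contains all cycles or all double claws, the problem is WK[1]-hard.
\item Otherwise it has a polynomial Turing kernel.
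\end{enumerate}
\end{theorem}
\begin{proof}
The first part is Theorem~\ref{thm:exact}. In the second case there is an integer $a$ such that no graph in $\F$ contains a cycle or a double claw of length at least $a$ as a subgraph.

Let $H\in\F$ have at most $d$ leaves. From each component that is a path, delete all vertices but one end. For every leaf in another component, delete the maximal path of vertices of degree at most two that starts at this leaf. This removes at most $d$ pendant paths and leaves a graph $H_0$. We show that every path in $H_0$ has at most $6a$ vertices. Then $H_0$ has treedepth at most $6a$, and Theorem~\ref{thm:kernel} applies.

Suppose that $P$ is a maximal path in $H_0$ with more than $6a$ vertices. Since there is no long cycle, adjacent vertices of $P$ are at distance less than $a$ along $P$. Each end of $P$ has degree at least two in $H$. If its degree is exactly two, both neighbors belong to $H_0$, and by maximality both lie on $P$. The farther one has degree at least three. Hence there are vertices $u$ and $v$ of degree at least three in $H$, at distance less than $a$ along $P$ from its first and last vertex, respectively.

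Let $u^+$ be the last neighbor of $u$ on $P$, and let $v^-$ be the first neighbor of $v$ on $P$. The path that goes from $u$ to $u^+$, follows $P$ to $v^-$, and ends in $v$ has length at least $a$. Each of $u$ and $v$ has two neighbors off this path. These four vertices are distinct, because a common neighbor would close a long cycle. We have found a double claw of length at least $a$, a contradiction.
\end{proof}

\section{Conclusion}
Unless every problem in WK[1] has a polynomial Turing kernel, the planar kernels of~\cite{Jansen} do not extend to cycles of exact length, to subgraph isomorphism, to minor testing, or to directed paths. They do extend to patterns of bounded treedepth with a bounded number of pendant paths. For patterns with boundedly many leaves, Theorem~\ref{thm:dichotomy} shows that this is the exact boundary among classes closed under topological minors.

The classification is not complete without the bound on the number of leaves. Theorem~\ref{thm:kernel} allows arbitrarily many short pendant paths, but it guesses where the long ones start. What remains are patterns with unboundedly many long pendant paths, such as forests of spiders. We expect these to have polynomial Turing kernels on planar graphs, but we have not proved it.

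A second question concerns directed cycles. The path in Theorem~\ref{thm:directed} is a spiral and cannot be closed up in the plane. The cycle in Theorem~\ref{thm:exact} uses adjacent strands that run in opposite directions, and it relies on the exact length to rule out long detours. Does finding a directed cycle of length at least $k$ in a planar digraph have a polynomial Turing kernel?

\end{document}
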